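\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm,xcolor,framed,cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\definecolor{shadecolor}{rgb}{0.95,0.95,0.97}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\bD}{\bm\Delta}

\title{Non-perturbative One-Point Functions for General\\
Five-Brane Defects in Planar $\cN=4$ Super-Yang-Mills}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D3-branes that meet a chain of D5- and NS5-branes define half-BPS boundaries and interfaces of the $U(N)$ $\cN=4$ super-Yang-Mills (SYM) theory. The planar one-point functions of chiral primaries are known at every 't Hooft coupling $\lambda$ for a single probe D5-brane, and in the supergravity regime for backreacting five-branes. We determine them at every $\lambda$, and for every charge $J$, for all chains that obey the Gaiotto-Witten constraints. The chain may have any fixed number of NS5-branes, of order $N$ D5-branes, Nahm poles of any fixed sizes, unbalanced quiver nodes, and different couplings on the two sides.

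We solve the localization matrix model on a genus-zero spectral curve, on which each NS5-brane is a pair of logarithmic singularities and each D5-brane is a string of poles. We prove that the saddle point exists, is unique and dominates the integral. The one-point function, with all multi-trace mixing included, is a single residue on the curve. The probe and supergravity results are recovered as limits. Without D5-branes the supergravity curve is exact in the planar limit, even for one NS5-brane at weak coupling.
\end{abstract}

\tableofcontents

\section{Introduction}

A conformal boundary or interface adds new structure constants to a conformal field theory, the one-point functions of bulk primaries. In the $\cN=4$ super-Yang-Mills (SYM) theory they depend on the coupling even for protected operators, so they can be followed all the way from Feynman diagrams to string theory. The half-BPS boundaries and interfaces were classified by Gaiotto and Witten \cite{GW1,GW2}, and are engineered by D3-branes that cross or end on five-branes. Their supergravity duals are determined by a pair of harmonic functions \cite{DEG,ABBS}. Supersymmetric localization reduces the one-point functions of the chiral primaries $\cO_J$ to matrix integrals \cite{Wang,KW,DG}.

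These integrals have mainly been solved in two regimes. The first is that of a probe. Komatsu and Wang \cite{KW} derived the matrix model for one D5-brane with a Nahm pole of size $k$, and found the planar $\langle\cO_J\rangle$ exactly in the 't Hooft coupling $\lambda$. Beccaria and Cabo-Bizet \cite{BCB} developed the $1/N$ expansion for $k=0$. The same probe defect is integrable, which gives asymptotic formulae for non-BPS operators \cite{dLKZ,KW,GB}.

The second regime is that of supergravity. He and Uhlemann \cite{HU1,HU2} found the saddle points for balanced quivers in the limit of many NS5-branes and for many D5-branes at strong coupling, and computed $\langle\cO_J\rangle$ from them. For Nahm poles they took the saddle points from the gravity duals, and for unbalanced quivers they outlined how to do so. They also showed that on a backreacted saddle $\cO_J$ mixes with multi-trace operators at leading order. They resolved this mixing by an algorithm, which they carried out up to $J=8$. Outside the two regimes there are exact results for special cases, in particular the free energy and $\langle\cO_2\rangle$ of boundaries made of a single type of five-brane \cite{VRW,HUV}, and examples of low rank \cite{BDVV}.

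In this paper we solve the planar problem for a general chain at finite $\lambda$. The backreaction of $L$ NS5-branes is measured by $L/\sqrt\lambda$, and that of $F$ D5-branes by $F\sqrt\lambda/N$. We keep $\lambda$, $L$ and $F/N$ fixed, so that both are of order one and supergravity need not apply. The result is \eqref{final}. It expresses $\langle\cO_J\rangle$ as a residue built from two explicit functions $u(z)$ and $Y(z)$. These contain at most $L+1$ parameters, which are the unique solution of explicit equations. We take the matrix model and the operator dictionary from localization, as in \cite{KW,HU2}. From there the derivation uses no holographic input and makes no assumption on the eigenvalue supports.

Several ingredients have precedents. Eigenvalue densities of long quivers obey a two-dimensional Poisson equation \cite{CU}, and our map $u(z)$ is the holomorphic form of one of the supergravity harmonic functions, used as a coordinate in \cite{HU1,HU2}. For the pure Neumann boundary it is the map found by Claeys and Wang \cite{CW} for a matrix model with an equispaced source. Gluing the resolvents of neighboring nodes into one function is familiar from ADE matrix models \cite{Kostov}. What is new here is that the electrostatic problem is exact for a quiver of finite length once it is posed on a slit plane, the exact form of the D5-brane sources, the proof of existence and uniqueness, and the formula for all $J$.

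Section~\ref{sec:mm} describes the defects and their matrix model. In Section~\ref{sec:sol} we solve the model and compute the one-point functions. Section~\ref{sec:ex} contains examples and comparisons with perturbation theory and holography, and Section~\ref{sec:disc} discusses what is left open.

\section{The Matrix Model for Five-Brane Interfaces}\label{sec:mm}

\subsection{Review of five-brane chains}

Consider $L\ge0$ NS5-branes placed along the direction $x_1$ normal to the defect. They cut the D3-branes into segments $t=0,\dots,L$, and segment $t$ carries $N_t$ D3-branes. The inner segments $0<t<L$ give 3d gauge nodes $U(N_t)$, and each NS5-brane gives a bifundamental hypermultiplet. We label a D5-brane by an integer $s$:
\begin{itemize}
\item for $0\le s\le L$ it crosses segment $s$ and gives a fundamental hypermultiplet of $U(N_s)$;
\item for $s=L+k$ with $k\geq1$ it lies to the right of all NS5-branes, and $k$ D3-branes end on it from the right, giving a Nahm pole of size $k$;
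\item for $s=-k$ it gives a Nahm pole of size $k$ on the left.
\end{itemize}
Let $F_s$ be the number of D5-branes with label $s$. The 4d gauge groups on the right and on the left have ranks
\begin{equation}\label{ranks}
N=N_L+\sum_{k\ge1}kF_{L+k}\,,\qquad N_-=N_0+\sum_{k\ge1}kF_{-k}\,.
\end{equation}
We denote their couplings by $g_4$ and $g_{4,-}$, and set the theta angles to zero. Operators are inserted on the right. The other side follows by reflecting the chain.

The planar limit is $N\to\infty$ with $L$ and
\begin{equation}
n_t=\frac{N_t}{N}\,,\qquad f_s=\frac{F_s}{N}\,,\qquad
g^2=\frac{g_4^2N}{16\pi^2}=\frac{\lambda}{16\pi^2}\,,\qquad g_-^2=\frac{g_{4,-}^2N}{16\pi^2}
\end{equation}
held fixed, and with finitely many $f_s$ nonzero. A chain that obeys the constraints of \cite{GW2} can be brought to the form above with every inner node \emph{good},
\begin{equation}\label{good}
e_t\equiv n_{t-1}+n_{t+1}+f_t-2n_t\ge0\,,\qquad 0<t<L\,.
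\end{equation}
The node is balanced if $e_t=0$. We will also use the rescaled NS5-brane linking numbers
\begin{equation}\label{link}
\ell_t=n_t-n_{t-1}-\sum_{s\ge t}f_s\,,\qquad t=1,\dots,L\,,
\end{equation}
which satisfy $\ell_{t+1}-\ell_t=e_t$.

If some $N_t$ vanishes the chain splits in two, and only the right part matters. We may therefore assume $n_t>0$ for $t\ge1$. We speak of an \emph{interface} if $n_0>0$. We speak of a \emph{boundary} if $n_0=0$, in which case we set $f_s=0$ for $s\le0$ and $g_-$ plays no role.

\subsection{The quiver matrix model}

We write $\Delta(a)=\prod_{i<j}(a_i-a_j)$ and $\bD(a)=\prod_{i<j}2\sinh\pi(a_i-a_j)$. Let $t(s)\in\{0,\dots,L\}$ be the node closest to $s$, and let $k(s)=|s-t(s)|$. Gluing two hemispheres to the 3d quiver \cite{Ded,Wang,KW,HU2} gives, up to a constant,
\begin{shaded}
\begin{equation}\label{Z}
\begin{aligned}
Z=\int\prod_{t=0}^L[da^t]\;&\Delta(a^0)\,e^{-\frac{N}{4g_-^2}\sum_i(a_i^0)^2}\;
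\Delta(a^L)\,e^{-\frac{N}{4g^2}\sum_i(a_i^L)^2}\\
&\times\prod_{t=1}^L\frac{\bD(a^{t-1})\,\bD(a^t)}{\prod_{i,j}2\cosh\pi(a_i^{t-1}-a_j^t)}\;
\prod_{s}\prod_i W_{k(s)}\big(a_i^{t(s)}\big)^{F_s}\,,
\end{aligned}
\end{equation}
where
\begin{equation}\label{W}
W_k(a)=\frac1{2\pi}\Big|\Gamma\Big(\frac{k+1}2+ia\Big)\Big|^2\;\propto\;
\frac{\prod_{j\in\mathcal J_k}(a-ij)}{2\cosh\pi(a+\frac{ik}2)}\,,\qquad
\mathcal J_k=\Big\{\!-\tfrac{k-1}2,\dots,\tfrac{k-1}2\Big\}\,.
\end{equation}
\end{shaded}
\noindent Here $a^t$ has $N_t$ real components, and the integrand is non-negative. For $L=0$ and one D5-brane this is the model of \cite{KW}.

The factors $W_k$ with $k>0$ come from the D5-brane kernel of \cite{KW}. Write a hemisphere wavefunction as $\psi(\alpha)/\bD(\alpha)$. The kernel freezes $k$ of the eigenvalues $\alpha$ at the values $ij$ with $j\in\mathcal J_k$, and divides $\psi$ by $2\cosh\pi(a+\frac{ik}2)$ for each remaining eigenvalue $a$. We start from the Dirichlet wavefunction $\psi=\Delta(\alpha)e^{-N\sum\alpha^2/4g^2}$ and apply the kernel once for each D5-brane, with small distinct masses. Factors that involve only frozen eigenvalues cancel in normalized correlators. The masses can then be sent to zero, which leaves \eqref{Z}.

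\subsection{Inserting bulk BPS operators}\label{sec:ops}

Let $A$ be the diagonal $N\times N$ matrix whose entries are the $a_i^L$ together with the frozen eigenvalues of all Nahm poles on the right. The operator $\cO_J=\tr(\Phi_7+i\Phi_8)^J$ at the pole of the right hemisphere corresponds to $\tr A^J$, orthogonalized against all lower operators in the $U(N)$ theory without defect \cite{Gerch,KW,HU2}. In a Gaussian model this is normal ordering \cite{Billo}, so
\begin{equation}\label{no}
\cO_J\;\longleftrightarrow\;:\!\tr A^J\!:\;=\mathbb E_B\,\tr(A+igB)^J\,,
\end{equation}
where $B$ is a Gaussian hermitian matrix with $\mathbb E_B\,B_{ij}B_{kl}=\delta_{il}\delta_{jk}/N$. In the normalization of \cite{KW,HU2} the structure constant is
\begin{equation}\label{cJ}
c_J=\frac{i^J}{2^{J/2}g^J\sqrt J}\,\big\langle:\!\tr A^J\!:\big\rangle\,.
\end{equation}
Our task is to compute $m_J\equiv\lim_{N\to\infty}\frac1N\langle:\!\tr A^J\!:\rangle$.

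The average in \eqref{no} can be done for all $J$ at once. Define $M_j=\frac1N\tr A^j$ and the formal series $R(u)=\sum_{j\ge0}M_ju^{-j-1}$. By Wick's theorem, $\frac1N\mathbb E_B\tr(A+\sqrt\tau B)^J$ is a polynomial in $\tau$, $N^{-2}$ and the $M_j$. Let $R_\tau$ be the generating series of its planar parts. For $\tau>0$ and hermitian $A$, Pastur's equation \cite{Pastur} states that
\begin{equation}
R_\tau\big(u+\tau R(u)\big)=R(u)\,.
\end{equation}
At each order in $1/u$ this is a polynomial identity in $\tau$ and the $M_j$. It therefore also holds for complex $A$ and $\tau=-g^2$. Set $w=u-g^2R(u)$. The coefficient of $w^{-J-1}$ in $R_{-g^2}(w)$ is $\oint\frac{dw}{2\pi i}w^JR$. Substituting $R=(u-w)/g^2$ and integrating by parts, we find
\begin{shaded}
\begin{equation}\label{unmix}
\frac1N:\!\tr A^J\!:\;=-\frac1{(J+1)g^2}\oint\frac{du}{2\pi i}\,\big(u-g^2R(u)\big)^{J+1}+O(N^{-2})\,.
\end{equation}
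\end{shaded}
\noindent Here and below the contour is a large counterclockwise circle.

As a check, take $J=6$ with vanishing odd moments. The right side is $M_6-6g^2M_4-3g^2M_2^2+15g^4M_2-5g^6$. This is the Chebyshev combination used in \cite{KW} minus $3g^2(M_2-g^2)^2$, and the extra term is the double-trace correction found in \cite{HU2}.

\section{Defect One-Point Functions from the Five-Brane Matrix Model}\label{sec:sol}

\subsection{Saddle point equations}\label{sec:spe}

We introduce densities $\rho_t\ge0$ with $\int\rho_t=n_t$. The effective action of \eqref{Z} is $N^2S$, where
\begin{equation}
S[\rho]=\sum_t\int V_t\,\rho_t+Q(\rho)\,,\qquad
Q(\rho)=\frac12\sum_{t,t'}\int\! da\,da'\,K_{tt'}(a-a')\rho_t(a)\rho_{t'}(a')\,.
\end{equation}
If $d_t\in\{0,1,2\}$ is the number of neighbors of node $t$, the potentials and the nonzero kernels are
\begin{equation}
\begin{gathered}
V_t(a)=\delta_{t,L}\frac{a^2}{4g^2}+\delta_{t,0}\frac{a^2}{4g_-^2}-\sum_{s:\,t(s)=t}f_s\log W_{k(s)}(a)\,,\\
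K_{tt}(a)=-d_t\log|2\sinh\pi a|-(2-d_t)\log|a|\,,\qquad K_{t,t\pm1}(a)=\log2\cosh\pi a\,.
\end{gathered}
\end{equation}

We need two positivity properties. First, the potentials are convex. Indeed
\begin{equation}
-\partial_a^2\log W_k(a)=\int_0^\infty dp\,\frac{p\,e^{-kp/2}}{\sinh(p/2)}\cos pa
\end{equation}
equals $\pi^2/\cosh^2\pi a$ for $k=0$, and is the convolution of this function with a Lorentzian for $k>0$. So $V_t''$ is even, bounded and non-negative. For inner nodes it decays exponentially.

Second, $Q$ is positive on variations of the densities. With $\hat\chi(p)=\int da\,e^{ipa}\chi(a)$, we have for $0\le\epsilon\le\frac12$ the Fourier transforms
\begin{equation}\label{FT}
\partial_a^2\log|2\sinh\pi(a+i\epsilon)|\;\mapsto\;\pi p\,\frac{\cosh\big((\frac12-\epsilon)p\big)}{\sinh(p/2)}\,,\qquad
\partial_a^2\log|a+i\epsilon|\;\mapsto\;\pi|p|\,e^{-\epsilon|p|}\,.
\end{equation}
Hence $\widehat{K''}=-\pi\Lambda$, where $\Lambda(p)$ is the tridiagonal matrix
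\begin{equation}\label{Lam}
\Lambda_{tt}=d_t\,p\coth\frac p2+(2-d_t)|p|\,,\qquad \Lambda_{t,t\pm1}=-\frac{p}{\sinh(p/2)}\,.
\end{equation}
It is strictly diagonally dominant for $p\ne0$, and so positive definite. For a nonzero variation $\nu$ with $\int\nu_t=0$ we get
\begin{equation}\label{Qpos}
Q(\nu)=\frac14\int\frac{dp}{p^2}\,\hat\nu^\dagger\Lambda\,\hat\nu>0\,.
\end{equation}

Define the effective potentials $U_t=V_t+\sum_{t'}K_{tt'}*\rho_{t'}$. We look for densities such that
\begin{shaded}
\begin{equation}\label{EL}
U_t\ \text{ attains its minimum over }\mathbb R\text{ at every point of the support of }\rho_t\,.
\end{equation}
\end{shaded}
\noindent If $\rho$ solves \eqref{EL} and $\rho+\nu$ is another set of densities with the same masses, then $S[\rho+\nu]-S[\rho]=\sum_t\int U_t\nu_t+Q(\nu)\ge Q(\nu)$. A solution of \eqref{EL} is therefore the unique global minimum of $S$.

\subsection{Solving the matrix model}\label{sec:green}

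We place node $t$ on the horizontal line $\im u=r_t$ of a complex plane, where for any integer $s$
\begin{equation}
r_s\equiv\frac{s-L}2\,.
\end{equation}
Choose half-widths $b=(b_0,\dots,b_L)$ with $0\le b_t\le\infty$ and $b_0,b_L\le B<\infty$. Remove two slits from each line, leaving
\begin{equation}
\Omega_b=\mathbb C\setminus\bigcup_{t=0}^L\{a+ir_t:\ |a|\ge b_t\}\,.
\end{equation}
Let $G_b\ge0$ be the Dirichlet Green function of $-\nabla^2$ on $\Omega_b$, extended by zero. Our candidate densities are
\begin{shaded}
\begin{equation}\label{h}
\rho_t(a)=\frac1\pi h(a+ir_t)\,,\qquad h(u)=\sum_{t=0}^L\int_{-b_t}^{b_t}da\;G_b(u,a+ir_t)\,V_t''(a)\,.
\end{equation}
\end{shaded}
\noindent We show that they solve \eqref{EL} for every $b$, with some masses $n_t(b)$. We then show that $b$ can be chosen to give the prescribed masses.

\paragraph{Regularity.}
The domain $\Omega_b$ lies in the plane cut along $[B,\infty)$. Comparison with the Green function of that domain, obtained from the map $\sqrt{u-B}$, gives
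\[
G_b(u,u')\le\frac1{2\pi}\log\Big(3+\frac{6|u'-B|}{|u-u'|}\Big)\,.
\]
The sources in \eqref{h} have bounded line density, and have compact support or exponential tails. So $h$ is bounded, continuous and non-negative, and it vanishes on the slits. In the strip $r_0\le\im u\le0$, it is at most the Poisson integral of its compactly supported boundary values plus the Green potential, in the strip, of the inner sources. Both decay exponentially. Thus each $\rho_t$ is even, continuous and exponentially decaying, and vanishes for $|a|\ge b_t$.

\paragraph{The saddle point equations hold.}
Away from the lines, $h$ is bounded and harmonic. Its Fourier transform in $\re u$ is then a combination of $e^{\pm p\im u}$ between two neighboring lines, and a decaying exponential outside the outermost ones. The lines are a distance $\frac12$ apart, so for $t<L$ the vertical derivative just above line $t$ is
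\[
\frac{\pi p}{\sinh(p/2)}\Big(\hat\rho_{t+1}-\cosh\frac p2\;\hat\rho_t\Big)\,,
\]
while above line $L$ it is $-\pi|p|\hat\rho_L$. The derivatives just below the lines are similar. The jump of the vertical derivative across line $t$ is therefore $-\pi(\Lambda\hat\rho)_t$, which is the Fourier transform of $U_t''-V_t''$.

The same jump can be read off from $\nabla^2h$. It equals $-V_t''$ on $(-b_t,b_t)$. On the slits it is a non-negative measure, because $G_b(\cdot,u')$ extended by zero is subharmonic away from $u'$. Hence $U_t''=0$ on $(-b_t,b_t)$, and $U_t''\ge0$ on all of $\mathbb R$ as a distribution. Since $U_t$ is even, it is constant on $[-b_t,b_t]$ and no smaller outside. This is \eqref{EL}.

For an inner node, the slope of $U_t$ at $a\to+\infty$ is $\pi\big(n_{t-1}(b)+n_{t+1}(b)+f_t-2n_t(b)\big)$. If $b_t=\infty$ this slope vanishes. With $\delta_t(b)=n_t(b)-n_t$, we conclude from \eqref{good} that
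\begin{equation}\label{concave}
b_t=\infty\quad\Longrightarrow\quad\delta_{t-1}+\delta_{t+1}-2\delta_t=-e_t\le0\,.
\end{equation}

\paragraph{Fixing the ranks.}
Let $b$ range over the cube $\prod_t[0,B_t]$, with $B_t=\infty$ for inner nodes and $B_0=B_L=B$. For a boundary we fix $b_0=0$, so that $\delta_0=0$, and omit this coordinate.

The masses are continuous on the closed cube. To see this, write $G_b(u,u')$ as the time integral of the free heat kernel times the probability that a Brownian bridge from $u$ to $u'$ avoids the slits. If its endpoints are not tips $\pm b_t+ir_t$, the bridge almost surely misses all tips. It is also bounded. Whether it avoids the slits is then unchanged by a small change of $b$. Dominated convergence, with the Green function at $b_t=B_t$ as the bound, shows that $n_t(b)$ is continuous.

If $b_t=B$ at an end node, then $\Omega_b$ contains the rectangle $|\re u|<B$, $|\im u-r_t|<\frac12$, and $V_t''$ is bounded below by a positive constant. Comparison with the Green function of the rectangle shows that $n_t(b)$ grows at least linearly in $B$, whatever the other half-widths are. We fix $B$ so large that $\delta_t>0$ on these faces.

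Now identify each edge of the cube with $[0,1]$, preserving the order. Consider the map that subtracts $\delta_t(b)$ from coordinate $t$ and truncates the result to $[0,1]$. By Brouwer's theorem it has a fixed point. There, $\delta_t>0$ would force $b_t=0$ and so $n_t(b)=0$, which is a contradiction. Thus all $\delta_t\le0$. If $\delta_t<0$ then $b_t=B_t$, so $t$ is an inner node and \eqref{concave} applies. A negative minimum of $\delta$ would then spread to the neighboring nodes until it reached an end node, where $\delta$ vanishes. Hence all $\delta_t=0$.

So \eqref{h} at this fixed point solves \eqref{EL} with the prescribed masses. Note that $b_t>0$ whenever $n_t>0$.

\subsection{The spectral curve}\label{sec:curve}

We now make the solution explicit. From here on $R$ denotes the resolvent of $A$ on the saddle point, and $R_-$ its analogue on the left. We define
\begin{equation}
\begin{gathered}
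R(u)=\int\frac{\rho_L(a)\,da}{u-a}+\sum_{k\ge1}\sum_{j\in\mathcal J_k}\frac{f_{L+k}}{u-ij}\,,\qquad
R_-(u)=\int\frac{\rho_0(a)\,da}{u-a}+\sum_{k\ge1}\sum_{j\in\mathcal J_k}\frac{f_{-k}}{u-ij}\,,\\
C_t(u)=\int da\,\rho_t(a)\,\pi\coth\pi(u-ir_t-a)\,,\qquad T_s(u)=\pi\tanh\pi(u-ir_s)\,,
\end{gathered}
\end{equation}
and combine these into a single function
\begin{equation}\label{Ydef}
Y(u)=\begin{cases}
\dfrac{u}{2g^2}-R(u)\,,&\im u>0\,,\\[8pt]
C_t(u)-C_{t-1}(u)-\sum_{s\ge t}f_sT_s(u)\,,&r_{t-1}<\im u<r_t\,,\\[4pt]
-\dfrac{u-ir_0}{2g_-^2}+R_-(u-ir_0)-\sum_sf_sT_s(u)\,,&\im u<r_0\,.
\end{cases}
\end{equation}
Let $\Omega=\Omega_b$ for an interface. For a boundary, let $\Omega$ be the part of $\Omega_b$ above the line $\im u=r_0$. The function $Y$ has three properties.

\paragraph{(i) It is meromorphic on $\Omega$.}
From \eqref{W} we have
\[
-\partial_a\log W_k=\pi\tanh\pi\Big(a\pm\frac{ik}2\Big)-\sum_{j\in\mathcal J_k}\frac1{a-ij}\,.
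\]
Also $\coth\pi(a\pm\frac i2)=\tanh\pi a$. When we subtract the values of $Y$ on the two sides of line $t$, the two singular integrals over $\rho_t$ appear with the same sign and are evaluated on opposite sides, so they add up to principal values. For every $t=0,\dots,L$ this gives
\begin{equation}
Y(a+ir_t+i0)-Y(a+ir_t-i0)=U_t'(a)\,,
\end{equation}
which vanishes for $|a|<b_t$. The only singularities in $\Omega$ are therefore the explicit poles in \eqref{Ydef}.

The function $T_s$ has poles of unit residue at $u\in i(r_s+\frac12+\mathbb Z)$. In each of the three regions, the poles associated with the label $s$ are exactly those that lie below $ir_s$, and they have residue $-f_s$. For $s>L$ the uppermost ones are supplied by the frozen eigenvalues in $R$. For $s<0$ the poles of $T_s$ above $ir_s$ are cancelled by the frozen eigenvalues in $R_-$. So the residue of $Y$ at $u=ir$ is $-\varphi_r$, where
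\begin{equation}\label{phi}
\varphi_r=f_{2r+L+1}+f_{2r+L+3}+f_{2r+L+5}+\cdots\,,\qquad r\in\tfrac12\mathbb Z\,.
\end{equation}

\paragraph{(ii) It is real on the slits.}
On line $t$ all terms in \eqref{Ydef} are real, except for the singular integral over $\rho_t$. Since $\rho_t$ is continuous, $\im Y$ is continuous up to the line away from the poles, and
\begin{equation}\label{rhoY}
\im Y(a+ir_t)=\pi\rho_t(a)\,.
\end{equation}

\paragraph{(iii) It has limits at the ends of the strips.}
As $\re u\to+\infty$ in the strip $r_{t-1}<\im u<r_t$, we have $\im Y\to0$ uniformly. Along the middle of the strip $Y\to\pi\ell_t$, by \eqref{link}.

\paragraph{Generalized Zhukovsky map.}
The domain $\Omega$ is simply connected and symmetric under $u\to-\bar u$. Let $u(z)$ be the conformal map from the upper half-plane onto $\Omega$ that respects this symmetry and has $u\sim z$ at infinity. The boundary of $\Omega$ is horizontal, so by the Schwarz-Christoffel formula $u'(z)$ is an even rational function. It has a double pole at $z=0$ if $\Omega$ contains the lower half-plane $\im u<r_0$. It has a simple pole of residue $-m/2\pi$ at the right end of each channel of width $m/2$ between slits. Thus
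\begin{equation}\label{u}
u(z)=z+\frac\beta z+\frac1{2\pi}\sum_{t=1}^L\log\frac{z+z_t}{z-z_t}\,,\qquad 0<z_1\le\dots\le z_L\,,
\end{equation}
with $\beta>0$ for an interface and $\beta=0$ for a boundary. The point $z_t$ corresponds to the right end of the strip $r_{t-1}<\im u<r_t$, and $z_t=z_{t+1}$ exactly when $b_t=\infty$.

The point $u=ir$ corresponds to $z=i\zeta_r$, where
\begin{equation}\label{zeta}
r=\zeta_r-\frac\beta{\zeta_r}-\frac1\pi\sum_{t=1}^L\arctan\frac{z_t}{\zeta_r}\,,\qquad
\zeta_r'\equiv\frac{d\zeta_r}{dr}=\frac1{u'(i\zeta_r)}\,.
\end{equation}
The right side of the first equation increases with $\zeta_r>0$. It covers all real $r$ for an interface, and $r>-L/2$ for a boundary, where we also set $\zeta_{-L/2}=0$.

\paragraph{Determining $Y$.}
Regard $Y$ as a function of $z$. By (i)--(iii) and the reflection principle, it extends to a meromorphic function on $z\ne0$ that is regular at $\pm z_t$. It is odd, because the densities are even. Its poles at $z=\pm i\zeta_r$ have residue $-\varphi_r\zeta_r'$, and $Y=z/2g^2+O(1/z)$ at infinity.

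For an interface the poles accumulate at $z=0$, where $u-ir_0=\beta/z+O(z)$. The small circles with $\beta/|z|\in\frac14+\frac12\mathbb Z$ map to curves that stay a fixed distance from the poles of all $T_s$. By the last line of \eqref{Ydef}, $Y+\beta/(2g_-^2z)$ is uniformly bounded on these circles. They do not contribute to Cauchy's formula as they shrink, and we obtain
\begin{equation}\label{Y}
Y(z)=\frac z{2g^2}-\frac{\beta}{2g_-^2z}-\sum_{r\in\frac12\mathbb Z}\varphi_r\,\frac{2z\,\zeta_r'}{z^2+\zeta_r^2}\,.
\end{equation}
The sum converges, since $\varphi_r$ is bounded, $\varphi_r=0$ for large $r$, and $\zeta_r'\sim\beta/r^2$ as $r\to-\infty$.

For a boundary there are finitely many poles, and $Y$ is rational. The formula \eqref{Y} holds with the sum restricted to $r\ge-L/2$. The term $r=-L/2$ must be given weight $\frac12$, because this pole sits at $z=0$ and is its own mirror image. We use this convention for all sums over $r$ when $\beta=0$.

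\paragraph{Equations for the parameters.}
Property (iii) gives $L$ equations. One more comes from $R=u/2g^2-Y\sim1/z$, which is the first relation in \eqref{ranks}. Together they read
\begin{equation}\label{cond}
Y(z_t)=\pi\ell_t\quad(t=1,\dots,L)\,,\qquad
\frac\beta2\Big(\frac1{g^2}+\frac1{g_-^2}\Big)+\sum_{t=1}^L\frac{z_t}{2\pi g^2}+2\sum_r\varphi_r\zeta_r'=1\,.
\end{equation}
By Section~\ref{sec:green} these equations have a solution. We claim that there is only one with $0<z_1\le\dots\le z_L$, and with $\beta>0$ for an interface or $\beta=0$ for a boundary.

For any such parameters the map \eqref{u} is injective on the upper half-plane. Indeed, $\re u$ has the sign of $\re z$, and $u$ is monotonic on the imaginary axis. On the first quadrant, which is convex, the derivative
\[
u'(z)=1-\frac\beta{z^2}-\frac1\pi\sum_t\frac{z_t}{z^2-z_t^2}
\]
has positive imaginary part unless $u\equiv z$, so $u$ is injective there. The second quadrant follows by symmetry. The real axis is mapped to half-lines at the heights $r_t$, so the image is the domain $\Omega$ of some $b$.

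Now apply \eqref{h} to this $b$. The derivation of \eqref{Y} did not use the values of the masses, so it gives the same $Y$, and it gives \eqref{cond} with the masses $n_t(b)$ on the right sides. If the parameters solve \eqref{cond}, then $n_t(b)-n_{t-1}(b)=n_t-n_{t-1}$ and $n_L(b)=n_L$. The densities are then the unique minimum of $S$. Their supports fix $b$, and $b$ fixes the map. This proves the claim. For a boundary $n_0(b)=n_0=0$, so the last equation in \eqref{cond} follows from the others.

\subsection{Dominance of the saddle point}\label{sec:dom}

At a balanced node $U_t$ is constant on the whole real line, so the eigenvalues are not confined at leading order. We therefore check that the saddle point governs the large $N$ limit, adapting the usual energy argument \cite{Joh}. Let $I$ be the integrand of \eqref{Z}, and let $\mu_t=\frac1N\sum_i\delta_{a_i^t}$. We write $C$ and $c$ for positive constants independent of $N$.

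\paragraph{Energy bound.}
Jensen's inequality, with independent eigenvalues drawn from the bounded densities $\rho_t/n_t$, gives $\log Z\ge-N^2S[\rho]-CN$.

For an upper bound on $I$, replace $K_{tt}(a)$ by $K_{tt}(a+i\epsilon)\le K_{tt}(a)$, and mark the resulting quantities by a superscript $\epsilon$. Adding the self-interaction terms gives $\log I\le-N^2S^\epsilon[\mu]+CN|\log\epsilon|$. The kernels change by $O(\epsilon)$ in $L^1$, so $U_t$ and $S[\rho]$ change by $O(\epsilon)$ uniformly. Expanding $S^\epsilon$ around $\rho$ and using \eqref{EL}, we get $S^\epsilon[\mu]\ge S[\rho]+Q^\epsilon(\mu-\rho)-C\epsilon$. By \eqref{FT}, the matrix $\Lambda^\epsilon$ decreases with $\epsilon$ and stays strictly diagonally dominant for $\epsilon<\frac12$. Taking $\epsilon=1/N$, we find
\begin{equation}\label{b1}
I/Z\le\exp\big[-N^2Q^{1/4}(\mu-\rho)+CN\log N\big]\,.
\end{equation}

\paragraph{Confinement.}
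We use $|2\sinh\pi a|\le e^{\pi|a|}\le2\cosh\pi a$ and the fact that $W_k$ is bounded. At the cost of a factor $e^{CN^2}$, half of each Gaussian absorbs all other dependence on $a^0$ and $a^L$, so these can be set to zero in the remaining factors. For an inner node, let $p_t(y)$ be the number of its eigenvalues above $y$ if $y>0$, or below $y$ if $y<0$. Set $p_0=p_L=0$. Writing each $|a-a'|$ as the length of the interval between $a$ and $a'$, the remaining exponent becomes
\[
-\pi\int dy\,\Big[\sum_{0<t<L}Ne_t\,p_t(y)+\sum_{t=1}^L\big(p_t(y)-p_{t-1}(y)\big)^2\Big]\,.
\]
The bracket is at least $2$ unless all $p_t(y)$ vanish. This is the bound of \cite{GW2} on monopole dimensions in a good quiver. Hence
\begin{equation}\label{b2}
I\le\exp\Big[CN^2-cN\sum_{t\in\{0,L\}}\sum_i(a_i^t)^2-2\pi\max_{0<t<L,\;i}|a_i^t|\Big]\,,
\end{equation}
and so $\int(I/Z)^{1/N}\le e^{CN\log N}$.

Write $I/Z=(I/Z)^{1/N}(I/Z)^{1-1/N}$ and apply \eqref{b1} to the second factor. The probability that $Q^{1/4}(\mu-\rho)>\eta$ is then at most $e^{-N(N-1)\eta+CN\log N}$. By \eqref{Qpos} and the Cauchy-Schwarz inequality, $\int\chi\,d\mu_L\to\int\chi\rho_L$ in probability whenever $\hat\chi$ is smooth with compact support. Such $\chi$ are dense among continuous functions that vanish at infinity.

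\paragraph{Moments.}
Consider the identity $\int\sum_i\partial_{a_i^L}\big[(a_i^L)^{2m+1}I\big]=0$. With $aV_L'(a)\ge a^2/2g^2$, $|\tanh\pi a|\le1$ and $\pi|\coth\pi a|\le\pi+1/|a|$, it gives
\[
\Big\langle\int a^{2m+2}d\mu_L\Big\rangle\le C_m\Big\langle\int\big(a^{2m}+|a|^{2m+1}\big)d\mu_L\Big\rangle\,.
\]
So the expectation value of every moment of $\mu_L$ is bounded uniformly in $N$. By Jensen's inequality the same holds for every power of a moment. Together with convergence in probability, this shows that the expectation value of any polynomial in the $M_j$ tends to its value on the saddle point.

\subsection{Computation of defect one-point functions}

By Section~\ref{sec:dom} we may evaluate \eqref{unmix} on the saddle point. The first line of \eqref{Ydef} gives
\begin{equation}\label{mJu}
m_J=-\frac1{(J+1)g^2}\oint\frac{dz}{2\pi i}\,w(z)^{J+1}u'(z)\,,\qquad w=u-g^2R=\frac u2+g^2Y\,.
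\end{equation}
We substitute $u'=2w'-2g^2Y'$ and drop the total derivative.

\paragraph{Final result}\mbox{}
\begin{shaded}
\noindent Consider any five-brane chain obeying \eqref{good}, at any couplings $g,g_->0$. Define $u(z)$ and $Y(z)$ by \eqref{u} and \eqref{Y}, with $\varphi_r$ and $\zeta_r$ given by \eqref{phi} and \eqref{zeta}. The equations \eqref{cond} have exactly one solution with $0<z_1\le\dots\le z_L$, where $\beta>0$ for an interface and $\beta=0$ for a boundary. For every $J\ge1$,
\begin{equation}\label{final}
\begin{gathered}
\lim_{N\to\infty}\frac{c_J}N=\frac{i^J}{2^{J/2}g^J\sqrt J}\;m_J\,,\\
m_J=\frac2{J+1}\oint\frac{dz}{2\pi i}\,\Big(\frac{u(z)}2+g^2Y(z)\Big)^{J+1}\,Y'(z)\,.
\end{gathered}
\end{equation}
\end{shaded}
\noindent Near infinity $u$ and $Y$ are odd Laurent series. So $m_J$ vanishes for odd $J$, and for even $J$ it is a polynomial in finitely many of their coefficients. The densities of all nodes follow from \eqref{rhoY}.

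\section{Comparisons with Perturbation Theory and Holography}\label{sec:ex}

In the examples of Sections~\ref{sec:D5} and \ref{sec:NS5} we take $g_-=g$. Throughout, $J$ is even.

\subsection{D5-brane interfaces}\label{sec:D5}

For $L=0$ we have $\zeta_r=\frac12\big(r+\sqrt{r^2+4\beta}\big)$, and
\begin{equation}
w=z-g^2\sum_r\varphi_r\frac{2z\zeta_r'}{z^2+\zeta_r^2}\,,\qquad
\frac\beta{g^2}+\sum_r\varphi_r\Big(1+\frac r{\sqrt{r^2+4\beta}}\Big)=1\,.
\end{equation}
Thus one equation for $\beta$ determines all one-point functions, for any collection of Nahm poles. For example, \eqref{mJu} gives
\begin{equation}\label{m2D5}
m_2=-2\sum_r\varphi_r\,\zeta_r^2\;\frac{\zeta_r^2+g^2}{\zeta_r^2+\beta}\,.
\end{equation}
For $Nf$ D5-branes without Nahm pole, $r$ runs over $-\frac12,-\frac32,\dots$ with $\varphi_r=f$. At weak coupling we find
\begin{equation}
\frac{m_2}{g^2}=-\frac{f\lambda}{16}+\Big(f^2+\frac23f\Big)\frac{\lambda^2}{256}+O(\lambda^3)\,.
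\end{equation}
The defect free energy obeys $\lambda\partial_\lambda\mathcal F=-N^2m_2/2g^2$. Its terms of order $f$ and $f^2$ are therefore $N^2$ times $\frac\lambda{32}-\frac{\lambda^2}{1536}$ and $-\frac{\lambda^2}{1024}$. These agree with the functions $\mathsf F_0$ and $\mathsf F_1$ of \cite{BCB}.

\paragraph{Probe limit.}
Take $F$ D5-branes with label $s=k\ge0$, and expand to first order in $F/N$. The change of $\beta$ does not contribute to \eqref{mJu}, so we can set $\beta=g^2$. Since $\zeta_r'\,u'(\pm i\zeta_r)=1$, the residues at $z=\pm i\zeta_r$ give
\[
Nm_J=2F\sum_r(i\zeta_r)^J\,,\qquad r=\tfrac{k-1}2,\tfrac{k-3}2,\dots\,.
\]
Let $x_j$ be the Zhukovsky variable defined by $g(x_j+1/x_j)=ij$ and $|x_j|\ge1$. Then $(i\zeta_r)^J$ equals $g^Jx_r^J$ for $r\ge0$, and $g^Jx_r^{-J}$ for $r\le0$. Hence
\begin{equation}\label{probe}
c_J=\frac{F\,i^J}{2^{J/2}\sqrt J}\Bigg[\sum_{j\in\mathcal J_k}x_j^J+\sum_{j\in\frac{k-1}2+\mathbb Z}x_j^{-J}\Bigg]\,.
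\end{equation}
The first sum is the finite sum of \cite{KW}. The second is the contour integral of \cite{KW} evaluated by residues, with a principal value for odd $k$.

The formula of \cite{KW} has one more term in the bracket, $k\delta_{J,2}$. It comes from the choice of subtraction in $\cO_2$. There, $g_4^2(N-k)/16\pi^2$ is subtracted from each of the $N$ eigenvalues of $A^2$. Orthogonality to the identity in the $U(N)$ theory, as in \eqref{no}, requires $g_4^2N/16\pi^2$. The total difference is $kg^2$, which accounts exactly for that term.

\subsection{NS5-brane interfaces and boundaries}\label{sec:NS5}

Let $N$ D3-branes cross $L$ NS5-branes, so that all $\ell_t=0$. Then $Y=(z-\beta/z)/2g^2$, and \eqref{cond} is solved by
\begin{equation}
z_t=\sqrt\beta=g\,d\,,\qquad d=\sqrt{1+\frac{L^2}\lambda}-\frac L{\sqrt\lambda}\,.
\end{equation}
We change variables to $y=gd/z$ in \eqref{final}, and write $[y^n]$ for the coefficient of $y^n$. The result is
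\begin{shaded}
\begin{equation}\label{NS5}
\frac{m_J}{g^J}=\frac1{(J+1)\,d^J}\;[y^{J+2}]\;(1+y^2)\big(d^2+(1-d^2)\,y\artanh y\big)^{J+1}\,.
\end{equation}
\end{shaded}
\noindent The parameter $d$ is the one that appears in \cite{HU2} for $L,\lambda\gg1$. Here \eqref{NS5} holds for all $L$ and $\lambda$.

As $\lambda\to0$ with $L\geq1$, the right side tends to the Catalan number $\frac1{J+1}\binom{J+1}{J/2}$. This counts the planar self-contractions of $\cO_J$ by the image propagator of the free theory. For $J=2$ and one NS5-brane,
\begin{equation}\label{NS5weak}
\frac{m_2}{g^2}=\frac{(1-d^2)(3+d^2)}3=1-\frac\lambda6+\frac{\lambda^2}{16}+O(\lambda^3)\,.
\end{equation}
We can test this by expanding the kernels directly. With $\rho_0=\rho_1$, and $M_4=2M_2^2$ at leading order, the identity $\int aU_1'\rho_1=0$ reads
\[
\frac{M_2}{2g^2}+\frac23\pi^2M_2-\frac{14}9\pi^4M_2^2=1+O(g^6)\,.
\]
Its solution gives $m_2=M_2-g^2$ in agreement with \eqref{NS5weak}.

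For a boundary made only of NS5-branes, balanced or not, we have $Y=z/2g^2$ and $z_t=2\pi g^2\ell_t$. Therefore
\begin{equation}
m_J=\frac1{(J+1)g^2}\oint\frac{dz}{2\pi i}\Big(z+\frac1{2\pi}\sum_t\artanh\frac{2\pi g^2\ell_t}z\Big)^{J+1}\,,\qquad
\frac{m_2}{g^2}=1+\frac\lambda{12}\sum_t\ell_t^3\,.
\end{equation}
For $\ell_t=1/L$, the finite $N$ result of \cite{HUV} for $J=2$ is $1+\frac\lambda{12}(L^{-2}-N^{-2})$ in the same normalization. The two agree at large $N$.

\subsection{A boundary with both types of five-branes}

The simplest mixed example is the Neumann boundary coupled to $F=Nf$ fundamental hypermultiplets. Here $L=1$ and $\beta=0$, and only the term $r=-\frac12$ appears in \eqref{Y}. Setting $z_1=2\pi g^2q$, we get
\begin{equation}
Y=\frac z{2g^2}-\frac{1-q}z\,,\qquad (1-q)(8+\lambda q)=f\lambda q\,,\qquad 0<q\le1\,.
\end{equation}
All one-point functions are thus algebraic in $\lambda$ and $f$. The first is
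\begin{equation}\label{mixed}
\frac{m_2}{g^2}=2q-1+\frac{\lambda q^3}{12}=1+\frac{(1-3f)\lambda}{12}+\frac{f^2\lambda^2}{32}+O(\lambda^3)\,.
\end{equation}
Expanding the kernels directly now gives
\[
\frac{M_2}{2g^2}+\Big(f-\frac13\Big)\pi^2M_2+\Big(\frac19-\frac{2f}3\Big)\pi^4M_2^2=1+O(g^6)\,,
\]
which reproduces \eqref{mixed}. At large $\lambda$, \eqref{mixed} grows as $\lambda(1-f)^3/12$ when $F<N$. When $F\ge N$ it tends to $-1$, the value for the Dirichlet boundary $A=0$.

\subsection{Strong coupling and S-duality}

The supergravity regime is reached by scaling $z$, $z_t$, $\sqrt\beta$, $g$, $g_-$, $L$ and $s$ by a common large factor, and $f_s$ and $\ell_t$ by its inverse. For each label $s$, the sum over $r$ in \eqref{Y} is a midpoint Riemann sum for the integral of $2\partial_r\arctan(\zeta_r/z)$ up to $r=r_s$. At leading order the curve becomes
\begin{equation}\label{sugra}
u=z+\frac\beta z+\frac1\pi\sum_t\artanh\frac{z_t}z\,,\qquad
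Y=\frac z{2g^2}-\frac\beta{2g_-^2z}-2\sum_sf_s\arctan\frac{\zeta_{r_s}}z\,.
\end{equation}
On the first quadrant, $\re u$ and $\im Y$ are then the harmonic functions $h_2$ and $h_1$ of the gravity dual \cite{DEG,ABBS}, up to normalization. Equation \eqref{rhoY} becomes the dictionary between densities and harmonic functions of \cite{HU1}.

The only approximation in \eqref{sugra} is to merge each string of D5-brane poles into a logarithmic cut. Without D5-branes nothing is approximated, and the supergravity curve is the exact planar solution. This extends to all eigenvalue densities, and to interfaces, the exactness in $\lambda$ that was observed for the boundary free energy in \cite{VRW}.

On the curve \eqref{sugra}, S-duality can be checked for all $J$ at once. Let $\gamma=4\pi/g_4^2=N/(4\pi g^2)$. The dual couplings are $g^\vee=\gamma g$ and $g_-^\vee=N/(4\pi g_-)$. Define
\begin{equation}
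z^\vee=-i\gamma z\,,\qquad u^\vee=-2i\gamma g^2\,Y\,,\qquad 2(g^\vee)^2\,Y^\vee=-i\gamma\,u\,.
\end{equation}
The pair $(u^\vee,Y^\vee)$ again has the form \eqref{sugra}. It has $F_s$ NS5-branes at $z^\vee=\gamma\zeta_{r_s}$, and one D5-brane at each $z^\vee=i\gamma z_t$. The conditions $Y(z_t)=\pi\ell_t$ and $u(i\zeta_{r_s})=ir_s$ are exchanged, with $N\ell^\vee=s-L$ and $s^\vee-L^\vee=N\ell_t$. Moreover $w^\vee=-i\gamma w$, and $dY^\vee=(i/\gamma)\,dY$ up to a multiple of $dw$. By \eqref{final} we get $m_J^\vee=(-i\gamma)^Jm_J$, whose $J=0$ case is the normalization condition in \eqref{cond}. Therefore
\begin{equation}
c_J^\vee=(-1)^{J/2}c_J\,.
\end{equation}
This is the relation that was verified on examples in \cite{HU2}.

\section{Discussion and Conclusion}\label{sec:disc}

We have solved the planar matrix model of a general D5/NS5 boundary or interface at finite 't Hooft coupling, and obtained all single-trace half-BPS one-point functions as the residue \eqref{final}. The probe formula of \cite{KW} is its first-order term in the number of D5-branes, up to the subtraction at $J=2$ discussed above. The supergravity saddle points of \cite{HU1,HU2} are its strong coupling limit.

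The case $J=2$ determines further defect data. It fixes the one-point function of the Lagrangian and the coupling derivative of the boundary free energy \cite{HUV}. Waddell \cite{Waddell} has related the second derivative of the free energy to the displacement two-point coefficient $C_D$. Provided that the planar limit commutes with the derivative in $\lambda$, which we have not proved, this gives
\[
C_D=\frac{15N^2}{\pi^4}\Big(1+\lambda\partial_\lambda\frac{m_2}{g^2}\Big)
\]
at leading order for every boundary considered here.

Our results are limited to leading order in $N$, to vanishing theta angle and to BPS operators. A genus-zero curve is the natural starting point for a topological recursion, and it would be interesting to see whether this gives the $1/N$ corrections despite the logarithmic singularities. General $(p,q)$ five-branes make the integrand complex, so the positivity arguments of Section~\ref{sec:sol} would have to be replaced. Finally, in the probe limit the poles of $Y$ sit at the Zhukovsky variables $x_j$ that also label the excited boundary states of \cite{KW}. We do not know whether their backreacted positions \eqref{zeta} play a similar role for non-BPS operators.

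\end{document}
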